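\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\J}{\mathcal J}

\begin{document}

\title{Elementary proof of the low- and high-energy expansions of reflection coefficients for the Fokker-Planck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miyazawa's low- and high-energy expansions of the half-line reflection coefficient for the Fokker-Planck equation are proved directly from the scalar Riccati equation. Two differential inequalities take the place of the operator formalism and of the asymptotic analysis of the transmission coefficient. The coefficients and all the conditions of validity are recovered, including those for real wave numbers and for potentials that diverge at infinity.
\end{abstract}

\section{Introduction}

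Diffusion in a one-dimensional potential $V$ leads to the Fokker-Planck eigenvalue equation
\begin{equation}\label{FP}
-\phi''+2(f\phi)'=k^2\phi,\qquad f=-\tfrac12V'.
\end{equation}
The substitution $\psi=e^{V/2}\phi$ turns it into a Schr\"odinger equation with potential $f'+f^2$. Given $y<x$, replace $V$ by the constant $V(y)$ to the left of $y$ and by $V(x)$ to the right of $x$. The transmission coefficient $\tau$ and the reflection coefficient $R_r(x,y;k)$ are defined by the solution
\begin{equation}\label{scat}
\psi(z)=\begin{cases}\tau\,e^{-ik(z-y)},&z<y,\\ e^{-ik(z-x)}+R_r\,e^{ik(z-x)},&z>x.\end{cases}
\end{equation}
This paper concerns
\begin{equation}\label{Rdef}
R(x;k)=\lim_{y\to-\infty}R_r(x,y;k),\qquad \im k\ge0 .
\end{equation}
For real $k$ one takes either this limit or the boundary value from $\im k>0$. As in \cite{M1}, the boundary value is always meant when $0<|f(-\infty)|\le|k|$. Our estimates hold for every limit point, so the existence of these limits is never an issue.

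The main result of Miyazawa \cite{M1} consists of two expansions of $R$ with explicit coefficients. The first, in powers of $k$, is valid to all orders if, as $z\to-\infty$,
\begin{equation}\label{cond}
\frac{|V(z)|}{\log|z|}\to\infty\qquad\text{or}\qquad |z|^n\,[V(z)-V_0]\to0\ \text{ for every }n,
\end{equation}
where $V_0$ is a constant. The second, in powers of $1/k$, is valid along nonreal rays for any growth of $f$, along horizontal lines for subexponential growth, and along the real axis for finite $f(-\infty)$. Precise statements are given in sections 4 and 6.

In \cite{M1} the expansions come from inverting a partial differential operator in two variables. The remainders are integrals over $\tau$ and the left reflection coefficient, and are estimated from asymptotic forms of these functions which are given there without derivation. The most delicate case, that of small $k$ and slowly growing $V$, is only sketched. The method was extended to finite orders under moment conditions in \cite{M2}, and was rebuilt on representations of $sl(2,\mathbb C)$ in \cite{M3} in order to justify it rigorously.

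Parts of the result also belong to the theory of Weyl functions. High-energy expansions in nonreal sectors are classical \cite{A,H,CG}. Hinton, Klaus and Shaw \cite{HKS} reached the real axis for integrable coefficients. Zhang \cite{Z} recently treated bounded coefficients in regions approaching the real axis, by repeated diagonalization and a fixed-point argument. Low-energy scattering by slowly decreasing Schr\"odinger potentials was analysed by Yafaev \cite{Y}.

Here we prove the whole result from the Riccati equation for $R$. At low energy, it is enough to know that $R$ stays away from $-1$. The expansion then follows by iteration, and no solution has to be matched across a turning point. At high energy, one comparison inequality handles all three limits. No estimate from the works above is used, but the devices have well-known ancestors. The use of the Riccati equation for Weyl asymptotics goes back to Atkinson (see \cite{A,CG}), invariant disks for it were developed by Finster and Smoller \cite{FS}, and our comparison variable is the one in the Schwarz-Pick lemma. The variables $\xi$, $W$ and the operators $\J_\pm$ below are Miyazawa's.

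We make the assumptions of \cite{M1}. The potential is real, and $f$ is locally integrable on $(-\infty,x]$ and smooth near $-\infty$. Moreover, one of the following holds as $z\to-\infty$.
\begin{itemize}
\item[(A)] $f$ has a finite limit, and each derivative of $f$ tends to zero and is eventually monotone.
\item[(B)] $f\to\pm\infty$, and each derivative of $1/f$ tends to zero.
\end{itemize}
Under (A), every derivative of $f$ is eventually of one sign. Hence $f$ is eventually monotone, and $f',f'',\dots$ are integrable at $-\infty$. Under (B), differentiation of $f=1/(1/f)$ gives $f^{(j)}=O(|f|^{j+1})$. In both cases $V$ is eventually monotone.

Section 2 fixes the notation, and section 3 contains the two inequalities. The low-energy expansion is proved in section 4 and the high-energy expansion in sections 5 and 6. The integral formulas of \cite{M1} for the remainders are not needed for this; they are recovered in the appendix.

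\section{Generalized reflection coefficient}

We write $k=\alpha+i\beta$, and denote complex conjugation by an asterisk. Define $a,b$ by $a+b=e^{V/2}\phi$ and $-ik(a-b)=e^{V/2}(\phi'-2f\phi)$. Equation \eqref{FP} becomes
\begin{equation}\label{sys}
a'=-ika+fb,\qquad b'=ikb+fa,
\end{equation}
which implies
\begin{equation}\label{flux}
(|a|^2-|b|^2)'=2\beta(|a|^2+|b|^2).
\end{equation}
By \eqref{scat}, $R_r(x,y;k)=b(x)/a(x)$ for the solution with $b(y)=0$. Thus $R_r(\cdot,y;k)$ vanishes at $y$ and satisfies
\begin{equation}\label{ric}
R'=2ikR+f(1-R^2),\qquad |R|\le1 .
\end{equation}
Solutions of \eqref{ric} are locally equicontinuous, so \eqref{ric} also holds for the limits described after \eqref{Rdef}.

Following \cite{M1}, we expand the slightly more general quantity
\begin{equation}\label{Rbar}
\bar R=\frac{R-\xi}{1-\xi R},\qquad \xi=\tanh\frac{W-V(x)}2,
\end{equation}
where $W$ is a real parameter. It reduces to $R$ for $W=V(x)$. Where $R\ne-1$, put $w=e^{-V}(1-R)/(1+R)$. Then \eqref{ric} and \eqref{Rbar} read
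\begin{equation}\label{w}
w'=ik\,(e^Vw^2-e^{-V}),\qquad \bar R=\frac{1-e^Ww}{1+e^Ww}.
\end{equation}

One more identity will serve to put the coefficients in the form given in \cite{M1}. Let
\[
\J_\pm=e^{\pm W}(1\pm\partial_W),\qquad \J=e^{-V}\J_++e^V\J_- .
\]
Since $\J_+(\bar R+1)=2e^W/(1+e^Ww)^2$ and $\J_-(\bar R-1)=-2e^Ww^2/(1+e^Ww)^2$, equation \eqref{w} gives, at fixed $W$,
\begin{equation}\label{pde}
\partial_x\bar R-ik\J\bar R=2ik\sinh(W-V).
\end{equation}
The calculation is algebraic, so it applies equally to formal power series solving \eqref{ric} or \eqref{w}.

\section{Basic estimates}

\noindent\textbf{(I)} \emph{Let $f$ be smooth and positive on $(-\infty,x_0]$. Suppose that on this interval $f$ is nondecreasing, or that $f\ge|\alpha|$. Then}
\begin{equation}\label{I}
|1+R_r(z,y;k)|\ge\tfrac12\qquad(y\le z\le x_0).
\end{equation}

\medskip
Replacing $k$ by $-k^*$ conjugates $R_r$, so we may assume $\alpha\ge0$. Under either hypothesis $\lambda=\max(1,\alpha/f)$ is nonincreasing. Write $R_r=X+iY$ and $H=Y-\lambda|R_r|^2$. From \eqref{ric},
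\begin{align}
X'+(2\beta+fX)X&=f(1+Y^2)-2\alpha Y,\label{X}\\
H'+2(\beta+fX)H&=(2\beta\lambda-\lambda')|R_r|^2+2X(\alpha-\lambda f).\label{Hh}
\end{align}
If $X(z)\ge0$, then \eqref{I} is clear. Suppose $X(z)<0$. Once $f\ge\alpha$, this remains true up to $x_0$, and the right-hand side of \eqref{X} is nonnegative. From then on $X$ cannot pass from nonnegative to negative values. Hence $X<0$ at every point of $[y,z]$ where $f\ge\alpha$. At these points $\alpha-\lambda f\le0$, and at the others $\alpha-\lambda f=0$.

The right-hand side of \eqref{Hh} is therefore nonnegative on $[y,z]$. As $H(y)=0$, we get $H(z)\ge0$, and so $|R_r|^2\le Y$ at $z$. This is the disk $|R_r-i/2|\le1/2$, whose distance from $-1$ is $(\sqrt5-1)/2>1/2$. This proves (I).

\bigskip
\noindent\textbf{(II)} \emph{Let $R$ satisfy \eqref{ric} on $[y,x]$. Let $P$ be absolutely continuous there, with $|P|\le1/2$, and put $E=P'-2ikP-f(1-P^2)$. Then}
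\begin{equation}\label{II}
|R(x)-P(x)|\le3e^{-2\beta(x-y)/3}|R(y)-P(y)|+6\int_y^xe^{-2\beta(x-z)/3}|E(z)|\,dz .
\end{equation}

\medskip
Let $D=1-RP^*$ and $T=(R-P)/D$, so that $\frac12\le|D|\le\frac32$ and $|T|\le1$. We have
\begin{align*}
(R-P)'&=[2ik-f(R+P)](R-P)-E,\\
D'&=4\beta RP^*-f(R+P^*)D-RE^*.
\end{align*}
Consequently
\[
T'=\Bigl[2i\alpha-f(P-P^*)-2\beta\,\frac{1+RP^*}{1-RP^*}\Bigr]T+\frac{TRE^*-E}{D}.
\]
The term containing $f$ is purely imaginary; this is the reason for dividing by $D$. Since $|RP^*|\le\frac12$, the real part of the bracket is at most $-2\beta/3$. The last term has modulus at most $4|E|$. Integrating this linear equation for $T$ gives \eqref{II}.

\section{Low-energy expansion}

Put $\omega=e^{-|V|}$ if $V(-\infty)=\pm\infty$, and $\omega=|V-V_0|$ if $V(-\infty)=V_0$ is finite. We shall prove the following.
\begin{itemize}
\item \emph{Let $N\ge1$, and suppose that}
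\begin{equation}\label{mom}
\int_{-\infty}^x|z|^{N-1}\omega(z)\,dz<\infty .
\end{equation}
\emph{Then, as $k\to0$ in the closed half plane $\im k\ge0$,}
\begin{equation}\label{low}
\bar R=\sum_{n=0}^N(ik)^n\bar r_n+\bar\rho_N,\qquad \bar\rho_N=o(|k|^N).
\end{equation}
\emph{The coefficients are}
\begin{equation}\label{rn}
\bar r_1=\chi(W)\int_{-\infty}^x\gamma\,dz,\qquad
\bar r_{n+1}=\int_{-\infty}^x\J\bar r_n\,dz\quad(n\ge1),
\end{equation}
\emph{with $\bar r_0$, $\chi$ and $\gamma$ given by}
\[
\begin{array}{c|ccc}
V(-\infty)&\bar r_0&\chi&\gamma\\ \hline
+\infty&1&2e^W&e^{-V}\\
-\infty&-1&-2e^{-W}&e^{V}\\
V_0&-\tanh\frac{W-V_0}2&\frac12\operatorname{sech}^2\frac{W-V_0}2&2\sinh(V_0-V)
\end{array}
\]
\end{itemize}
Either condition in \eqref{cond} implies \eqref{mom} for every $N$. In that case \eqref{low} holds to all orders and $\bar\rho_N/(ik)^{N+1}\to\bar r_{N+1}$, which is the low-energy result of \cite{M1}. The finite-order condition \eqref{mom} is the one introduced in \cite{M2}.

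The equations are invariant under $(V,W,R)\to(-V,-W,-R)$, so we may assume $V(-\infty)\ne-\infty$. Let $w_0=e^{-V(-\infty)}$, which is $0$ or $e^{-V_0}$. Constants $C$ below do not depend on $z\le x$ or on small $k$.

\bigskip
\noindent(i)\quad A bound for $w$.

\medskip\noindent
Take $x_0<x$ sufficiently far to the left. Then $\omega$ is nondecreasing and at most $1$ on $(-\infty,x_0]$.

If $V(-\infty)=+\infty$, then on this interval $f$ is positive, and is either nondecreasing or bounded below by a positive constant. For small $k$, estimate (I) gives $|w|\le4e^{-V}=4\omega$.

If $V(-\infty)=V_0$, then $f$ is of one sign there. Equation \eqref{ric} implies $|R_r|'\le|f|$, whence $|R(z)|\le\int_{-\infty}^z|f|=\omega(z)/2$. This gives $|w-w_0|\le C\omega$.

On $[x_0,x]$ we have $|w'|\le C|k|(1+|w|^2)$, so $w$ remains bounded when $k$ is small. (Only the boundedness of $V$ is used on this interval, so jumps of $V$ would do no harm.) Redefine $\omega$ to be $1$ on $[x_0,x]$. It is then nondecreasing on $(-\infty,x]$, and in both cases
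\begin{equation}\label{apriori}
|w-w_0|\le C\omega,\qquad e^V(\omega+w_0+|w|)\le C,\qquad |e^Vw^2-e^{-V}|\le C\omega .
\end{equation}
The last inequality also holds with $w_0$ in place of $w$.

\bigskip
\noindent(ii)\quad Iteration.

\medskip\noindent
Introduce the moments $\mu_n(z)=\int_{(-\infty,z]}(z-z')^n\,d\omega(z')$. Fubini's theorem and H\"older's inequality give
\begin{equation}\label{mu}
\mu_0=\omega,\qquad \mu_{n+1}(z)=(n+1)\int_{-\infty}^z\mu_n,\qquad \mu_j\mu_{n-j}\le\omega\mu_n .
\end{equation}
By \eqref{mom}, the $\mu_n$ are finite for $n\le N$. With all integrals taken over $(-\infty,z]$, define
\begin{align}
w_1&=\int(e^Vw_0^2-e^{-V}),& w_{n+1}&=\int e^V\sum_{j=0}^nw_jw_{n-j},\label{wn}\\
u_1&=\int(e^Vw^2-e^{-V}),& u_{n+1}&=\int e^V\Bigl(wu_n+\sum_{j=0}^{n-1}w_ju_{n-j}\Bigr).\label{un}
\end{align}
By \eqref{apriori}, \eqref{mu} and induction, the integrands defining $w_n$ and $u_n$ are bounded by $C\mu_{n-1}$. Therefore
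\begin{equation}\label{bound}
|w_n|+|u_n|\le C\mu_n\qquad(1\le n\le N).
\end{equation}

Equation \eqref{w} and $w(-\infty)=w_0$ give $w=w_0+iku_1$. Subtracting \eqref{wn} from \eqref{un} then gives $u_n=w_n+iku_{n+1}$ for $n=1,\dots,N-1$ in turn. Thus
\begin{equation}\label{wexp}
w=\sum_{n=0}^{N-1}(ik)^nw_n+(ik)^Nu_N .
\end{equation}
As $k\to0$, these relations and \eqref{bound} show that $w\to w_0$ and $u_n\to w_n$ for $n<N$. Dominated convergence in \eqref{un} then gives $u_N\to w_N$. Substituting \eqref{wexp} into the second equation of \eqref{w} proves \eqref{low}.

\bigskip
\noindent(iii)\quad The coefficients.

\medskip\noindent
The substitution gives $\bar r_0=(1-e^Ww_0)/(1+e^Ww_0)$ and $\bar r_1=-2e^Ww_1/(1+e^Ww_0)^2$, which are the values in the table. For $n\ge1$, the coefficient $\bar r_n$ is a polynomial in $w_1,\dots,w_n$ without constant term, so it vanishes at $x=-\infty$. By \eqref{wn}, the series $\sum(ik)^nw_n$ solves \eqref{w} order by order. Hence \eqref{pde} gives $\partial_x\bar r_{n+1}=\J\bar r_n$ for $n\ge1$, and \eqref{rn} follows. This completes the proof.

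\bigskip
Writing out \eqref{rn}, we obtain formula (4.11) of \cite{M1}:
\[
\bar r_n=\sum_{s_2,\dots,s_n=\pm}(\J_{-s_n}\cdots\J_{-s_2}\chi)
\int_{z_1<\dots<z_n<x}\gamma(z_1)\,e^{s_2V(z_2)+\dots+s_nV(z_n)}\,dz_1\cdots dz_n .
\]
Terms with zero coefficient are omitted, and the remaining integrals converge. For finite $V_0$ they are $O(\mu_n)$. For $V(-\infty)=+\infty$, note that $\J_{-s}e^{mW}=(1-sm)e^{(m-s)W}$. The exponent $m$ in a nonzero term thus never falls below $1$, and by induction its integral is $O(e^{-(m-1)V}\mu_n)$.

The iteration also proves the convergence statement made without proof in \cite{M1}. If $f(-\infty)>0$, then $\int_{-\infty}^z\omega\le C\omega(z)$. If $V-V_0=O(e^{\eta z})$ with $\eta>0$, the same is true after replacing $\omega$ by $e^{\eta z}$ in \eqref{apriori}. In these cases the numbers $B_0=1$, $B_n=\sup_{z,k}(|w_n|+|u_n|)/\omega$ obey $B_{n+1}\le C\sum_{j=0}^nB_jB_{n-j}$. Comparison with the Catalan numbers gives $B_n\le(4C)^n$. So the series for $w$, and hence that for $\bar R$, converges to it for small $|k|$.

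\section{High-energy expansion}

Let $\epsilon=1/(2ik)$. The formal series $\sum_{n\ge1}c_n\epsilon^n$ solves the differential equation in \eqref{ric} precisely when
\begin{equation}\label{cn}
c_1=-f,\qquad c_{n+1}=c_n'+f\sum_{j=1}^{n-1}c_jc_{n-j}.
\end{equation}
Thus $c_2=-f'$, $c_3=-f''+f^3$ and $c_4=-f'''+5f^2f'$. In general, $c_n$ is $-f^{(n-1)}$ plus a polynomial in the lower derivatives of $f$. We write
\begin{equation}\label{high}
R=\sum_{n=1}^Nc_n\epsilon^n+\delta_N,\qquad
\bar R=\sum_{n=0}^N\bar c_n\epsilon^n+\bar\delta_N,
\end{equation}
where the $\bar c_n$ are obtained by inserting the formal series into \eqref{Rbar}.

We have $\bar c_0=-\xi$ and $\bar c_n=(1-\xi^2)\tilde c_n$ for $n\ge1$, with $\tilde c_n$ a polynomial in $\xi$. Equation \eqref{pde} gives $\J\bar c_{n+1}=2\partial_x\bar c_n$ at fixed $W$. In the variables $x,\xi$ this reads
\begin{equation}\label{ctilde}
\tilde c_1=-f,\qquad
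\partial_\xi(\xi\tilde c_{n+1})=\partial_x\tilde c_n+f\,\partial_\xi[(1-\xi^2)\tilde c_n].
\end{equation}
Integration from $\xi=0$ turns \eqref{ctilde} into the recursion (5.6)--(5.7) of \cite{M1}.

It remains to decide when
\begin{equation}\label{valid}
\lim_{|k|\to\infty}k^N\delta_N=0 .
\end{equation}
Since \eqref{Rbar} is analytic at $R=0$, equation \eqref{valid} implies $k^N\bar\delta_N\to0$ as well.

\section{Validity of (\ref{valid})}

Let $N\ge1$, and let $f^{(N-1)}$ be locally absolutely continuous. (In \cite{M1} it is continuous and piecewise differentiable, with $f^{(N)}$ appearing under an integral sign.) We shall prove that \eqref{valid} holds in each of the following cases.
\begin{itemize}
\item[(i)] \emph{$\theta\le\arg k\le\pi-\theta$ with fixed $\theta>0$. No growth condition is needed, and the smoothness of $f$ is required only on an interval $[x-\eta,x]$ with $\eta>0$.}
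\item[(ii)] \emph{$\im k\ge\beta_0$ with fixed $\beta_0>0$, and $f(z)=O(e^{\eta|z|})$ as $z\to-\infty$ for every $\eta>0$.}
\item[(iii)] \emph{$\im k\ge0$, and $f(-\infty)$ is finite.}
\end{itemize}
These regions contain the rays, the horizontal lines and the real axis considered in \cite{M1}.

We apply (II) to a partial sum of the formal series, modified in two ways. First, we sum to all orders the terms that contain no derivative of $f$, since they need not be integrable. Let
\[
q(\zeta)=\frac{1-\sqrt{1+4\zeta^2}}{2\zeta}=\sum_{n\ge1}q_n\zeta^n\qquad(|\zeta|<\tfrac12).
\]
Then $q(\epsilon f)$ is a root of $2ikq+f(1-q^2)=0$, so the $q_nf^n$ satisfy \eqref{cn} with the term $c_n'$ deleted. Consequently every monomial of $d_n=c_n-q_nf^n$ contains one of $f',\dots,f^{(n-1)}$.

Second, we add an arbitrary $C^1$ function $g$ with compact support in $(-\infty,x]$. It will play the same role as in the usual proof of the Riemann-Lebesgue lemma. Put
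\begin{equation}\label{P}
P=q(\epsilon f)+Q,\qquad Q=\sum_{n=1}^Nd_n\epsilon^n+g\,\epsilon^{N+1}.
\end{equation}
The quantity $E$ in (II) is then
\begin{equation}\label{E}
E=\epsilon f'q'(\epsilon f)+Q'-Q/\epsilon+2fq(\epsilon f)Q+fQ^2 .
\end{equation}
The series for $P$ agrees with $\sum c_n\epsilon^n$ through order $N$, and its next coefficient is $c_{N+1}-d_{N+1}+g$. By \eqref{cn}, the series for $E$ therefore begins with $(d_{N+1}-g)\epsilon^N$. Let
\[
M=1+\sum_{j=0}^{N-1}|f^{(j)}|,\qquad h=\sum_{j=1}^N|f^{(j)}|+|g|+|g'| .
\]
Each term of \eqref{E} contains as a factor one of the functions occurring in $h$. Using Taylor's formula for $q$, we find that, wherever $|\epsilon|M\le\frac14$,
\begin{equation}\label{Eb}
|P|\le C|\epsilon|M^p,\qquad |E|\le|\epsilon|^N|d_{N+1}-g|+C|\epsilon|^{N+1}M^ph .
\end{equation}
Here $p\ge1$ depends only on $N$, and $C$ only on $N$ and $g$. We may also assume $|d_{N+1}|\le CM^ph$.

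The three cases differ only in the choice of the endpoint $y$ and of a weight $\nu$:
\[
\begin{array}{c|cc}
&y&\nu(z)\\ \hline
\text{(i)}&x-\eta&1\text{ on }[x-\eta,x],\ 0\text{ elsewhere}\\
\text{(ii)}&x-\frac{3(N+1)}{2\beta_0}\log|k|&e^{-2\beta_0(x-z)/3}\\
\text{(iii)}&-\infty&1
\end{array}
\]
In case (iii) we first take $\beta>0$, and let $y\to-\infty$ in \eqref{II} at fixed $k$. In every case $e^{-2\beta(x-z)/3}\le\nu(z)$ between $y$ and $x$, and
\begin{equation}\label{three}
e^{-2\beta(x-y)/3}=o(|k|^{-N}),\qquad
|\epsilon|\sup_{y<z\le x}M^p\to0,\qquad
\int_{-\infty}^x\nu M^ph\,dz<\infty .
\end{equation}
For (i) this is clear, because $\beta\ge|k|\sin\theta$. For (ii), the derivatives of $f$ also grow subexponentially, by (A) or (B). Hence $M$ grows more slowly than any power of $|k|$ on $[y,x]$, and the integral converges. For (iii), $M$ is bounded and $h$ is integrable, by (A).

For large $|k|$ we thus have $|P|\le\frac12$, and \eqref{II}, \eqref{Eb} and \eqref{three} give
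\begin{equation}\label{final}
|\epsilon|^{-N}|R(x)-P(x)|\le6\int_{-\infty}^x\nu\,|d_{N+1}-g|\,dz+o(1).
\end{equation}
In case (iii) the $o(1)$ is uniform in $\beta>0$, so \eqref{final} extends to the boundary values on the real axis. If $f(-\infty)=0$, it also holds for the limit \eqref{Rdef} taken directly at real $k$. Indeed, we may apply (II) to $R_r(\cdot,y;k)$, and the boundary term $3|P(y)|$ tends to zero as $y\to-\infty$.

Finally, $P(x)=\sum_{n=1}^Nc_n(x)\epsilon^n+O(\epsilon^{N+1})$. Hence $\limsup|\epsilon|^{-N}|\delta_N|$ is at most six times the integral in \eqref{final}. Since $d_{N+1}\in L^1(\nu\,dz)$, this integral can be made arbitrarily small by the choice of $g$. This proves \eqref{valid} in all three cases.

\section{Examples}

The following potentials are among those solved exactly in \cite{M1}.

\medskip\noindent
{\bf Example 1}: $V=-2x$.

\smallskip\noindent
Here $f=1$ and all the $d_n$ vanish. With $g=0$ we have $E=0$, so (II) yields the exact value $R=q(\epsilon)=ik\bigl(1-\sqrt{1-k^{-2}}\bigr)$ for large $|k|$.

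\medskip\noindent
{\bf Example 2}: $V=\sqrt{-x}$.

\smallskip\noindent
For real $k$, the turning point $f=|k|$ lies at $x=-1/(16k^2)$ and recedes to $-\infty$ as $k\to0$. Estimate (I) holds on both sides of it. From \eqref{wn} we find $e^Vw_1=-2(1+\sqrt{-x})$ and $w_2=0$, so
\[
R=1+4(1+\sqrt{-x})\,ik+8(1+\sqrt{-x})^2(ik)^2+O(k^3).
\]
Case (iii) of section 6 applies as well, although $f$ is not integrable.

\medskip\noindent
{\bf Example 3}: $V=A\log(-x)$, $A>0$.

\smallskip\noindent
Condition \eqref{mom} means $N<A$. In terms of Hankel functions, the exact solution is $e^Vw=-iH^{(1)}_{\kappa-1}(-kx)/H^{(1)}_\kappa(-kx)$ with $\kappa=(A+1)/2$. For $1<A<2$ it contains a term of order $k^A$. Thus \eqref{low} holds for $N=1$ and fails for $N=2$, even though $\bar r_2$ is finite. The moment condition cannot be replaced by the mere finiteness of the coefficients.

\section{Summary}

Both expansions of \cite{M1} follow from the Riccati equation \eqref{ric}. Estimate (I) keeps $R$ away from the pole of $w$, after which \eqref{low} is obtained by iterating \eqref{w}. Estimate (II), applied to the single approximation \eqref{P}, gives \eqref{valid} in sectors, in half planes and up to the real axis. Neither argument requires any information about the transmission coefficient or the left reflection coefficient.

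\appendix
\section{Integral formulas for the remainder terms}

We derive formulas (4.13) and (5.9) of \cite{M1} for $\beta>0$; for real $k$ they are understood as boundary values. We assume (A) or (B), together with \eqref{mom} at order $N+1$ for $\bar\rho_N$, and the smoothness condition of section 6 for $\bar\delta_N$. By symmetry we may take $V(-\infty)\ne-\infty$. The first step is the integration along characteristics used in \cite{M1,M3}.

Let $(a,b)$ now be the solution of \eqref{sys} equal to $(\xi,1)$ at $x$. For $z\le x$ put $\ell=a/b$ and $t=(1-\xi^2)/b^2$. In the notation of \cite{M1}, these are $\bar R_l(x,z;\xi)$ and $\bar\tau^2(x,z;\xi)$. Equations \eqref{sys} and \eqref{flux} give
\begin{equation}\label{lt}
\ell'=-2ik\ell+f(1-\ell^2),\quad t'=-2(ik+f\ell)t,\quad |\ell|<1,\quad |t|\le e^{-2\beta(x-z)} .
\end{equation}
Set $\sigma=t/(1-\ell^2)$ and $W_z=V(z)+\log\frac{1+\ell}{1-\ell}$. Then $\sigma(x)=1$ and $W_x=W$, while
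\[
\sigma'=-2ik\sigma\cosh(W_z-V),\qquad W_z'=-2ik\sinh(W_z-V).
\]
Hence, for $G(z,W)$ analytic in $|\im W|<\pi/2$,
\begin{equation}\label{char}
\frac{d}{dz}\bigl[\sigma\,G(z,W_z)\bigr]=\sigma\,(\partial_zG-ik\J G)(z,W_z).
\end{equation}
By \eqref{pde} and the recursions for the coefficients, $\partial_x-ik\J$ maps $\bar\rho_N$ to $(ik)^{N+1}\partial_x\bar r_{N+1}$. It maps $\bar\delta_N$ to $\epsilon^N(1-\xi^2)K_N$, where $K_N(x,\xi)=-\partial_\xi(\xi\tilde c_{N+1})$. Integration of \eqref{char} therefore yields the desired formulas
\begin{align}
\bar\rho_N&=(ik)^{N+1}\int_{-\infty}^x\frac{t}{1-\ell^2}\,(\partial_x\bar r_{N+1})(z,W_z)\,dz,\\
\bar\delta_N&=\frac1{(2ik)^N}\int_{-\infty}^xt\,K_N(z,\ell)\,dz,
\end{align}
provided that $\sigma G(z,W_z)\to0$ as $z\to-\infty$ for $G=\bar R$, $\bar r_n$ and $\bar c_n$.

To check this, let $\Lambda=|z|+|V(z)|$. We first show that $|t|\le Ce^{-c\Lambda}$ for some $c>0$. Under (A) this follows from \eqref{lt}, since $\Lambda=O(|z|)$. Under (B) we have $f\to+\infty$, and (I) applies far to the left. There $|w|\le4e^{-V}$, so integration of \eqref{w} gives $w=o(e^{-V})$, that is, $R\to1$. The logarithmic derivative of $t/(1-\ell R)^2$ is $2(fR-ik)$, whose real part eventually exceeds $f$. Thus $|t|\le Ce^{-V/2}$, and $V\sim\Lambda$.

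It now suffices to bound the other factors by $e^{o(\Lambda)}$. We have $\bar R(z,W_z)=(R-\ell)/(1-\ell R)$. The $\bar c_n$ are polynomials in $\ell$, $f$ and its derivatives. The $\bar r_n$ are polynomials in $e^{W_z}w_j$ and $(1+e^{W_z}w_0)^{-1}$, and the latter has modulus at most $1$. So $\sigma G/t$ is bounded by a polynomial in $|f|$, $(1-|\ell|)^{-1}$ and the $e^V\mu_j$. We treat these in turn.
\begin{itemize}
\item Under (A), $f$ is bounded near $-\infty$. Under (B), $(\log f)'=-f\,(1/f)'=o(f)$, so $\log f=o(V)$.
\item By \eqref{lt}, $1-|\ell|^2$ has a negative derivative wherever it is smaller than $2\beta/(2\beta+|f|)$. Hence $(1-|\ell(z)|)^{-1}\le C(1+\sup_{[z,x_0]}|f|)$ for $z\le x_0$, with $x_0$ fixed far to the left.
\item If $f(-\infty)=0$, then $V=o(|z|)$ and $\mu_j$ is bounded. If $f(-\infty)>0$, then $\mu_j=O(e^{-V})$.
\end{itemize}
Each of the three quantities is therefore at most $e^{o(\Lambda)}$, and the boundary terms vanish.

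\end{document}
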